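\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\ca}{\mathbf{a}}
\newcommand{\cb}{\mathbf{b}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Refl}{\mathcal{R}}

\begin{document}

\title[Contractions and conformal capacity in space]{Continuous contractions, polarization, and conformal capacity in space}
\author{Claude}
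\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the points of a compact set in Euclidean or hyperbolic $n$-space move continuously and that no distance between them ever increases. We prove that the variational $p$-capacity of the set does not increase, for every $n\ge2$ and every $1<p<\infty$. For $p=n$, this establishes the contraction principle for the conformal capacity in the unit ball, in the case of continuous contractions. We also find all cases of equality in the polarization inequality for the conformal capacity of compact sets in the ball. The latter result answers a question of Betsakos, Solynin and Vuorinen. As an application, we solve three of their four open problems on hedgehogs in space. The contraction principle for contractions that are not realized by a continuous motion remains open.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}
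\begin{itemize}
\item $\B$ - open unit ball of $\R^n$, $n\ge2$.
\item $\Hn$ - hyperbolic space, i.e.\ $\B$ with the metric $2|dx|/(1-|x|^2)$.
\item $X$ - either $\R^n$ or $\Hn$, with distance $d$ and volume element $dV$.
\item $\capa_p(E)$ - $p$-capacity of a compact set $E\subset X$.
\item $\capa(E)$ - conformal capacity of a compact set $E\subset\B$.
\item $u_E$ - potential function of $E\subset\B$.
\item $\widehat E$ - union of $E$ and the bounded components of $\R^n\setminus E$.
\item $\Refl(E)$, $\Pol(E)$ - reflection and polarization of $E$ with respect to a hyperbolic hyperplane.
\end{itemize}

\section{Introduction}

This paper is about the behavior of the conformal capacity of a set in space when its points are brought closer together. In the unit disk the answer is classical. Tsuji's hyperbolic transfinite diameter \cite{Tsuji} expresses the capacity through the mutual distances of points, so a hyperbolic contraction cannot increase it. In dimensions $n\ge3$ the conformal capacity is governed by a nonlinear equation, and no formula of this kind is available.

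\begin{definition}
Let $1<p<\infty$. The $p$-capacity of a compact set $E\subset X$ is
$$
\capa_p(E)=\inf\int_X|\nabla u|^p\,dV .
$$
The infimum is over all \emph{admissible} functions, that is, compactly supported Lipschitz functions with $u\ge1$ on $E$.
\end{definition}

If $X=\Hn$ and $p=n$, the integral equals the Euclidean integral $\int_\B|\nabla u|^n\,dx$. In this case we write $\capa(E)$ and speak of the \emph{conformal capacity}.

\begin{definition}
A map $T:E\to X$ is a \emph{contraction} if $d(Tx,Ty)\le d(x,y)$ for all $x,y\in E$. It is a \emph{continuous contraction} if there are maps $T_t:E\to X$, $0\le t\le1$, such that:
\begin{enumerate}
\item $T_0$ is the identity and $T_1=T$;
\item $t\mapsto T_tx$ is continuous for each $x\in E$;
\item $t\mapsto d(T_tx,T_ty)$ is non-increasing for all $x,y\in E$.
\end{enumerate}
\end{definition}

The motion is defined on $E$ only. It need not be differentiable or injective.

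\begin{example}\label{ex:proj}
The nearest point projection onto a closed convex set $C\subset X$ is a continuous contraction of every compact set. Indeed, let $\pi_r$ be the projection onto the closed $r$-neighborhood of $C$, which is also convex. Each $\pi_r$ is a contraction, $\pi_rx$ is continuous in $r$, and $\pi_{r'}=\pi_{r'}\circ\pi_r$ for $r'<r$. It remains to decrease $r$ from a large value to $0$.
\end{example}

D.~Betsakos, A.~Solynin and M.~Vuorinen \cite{BSV} studied the conformal capacity of \emph{hedgehogs}, which are sets made of a central body and radial spikes. Their main tools in the disk were the contraction principle and polarization. In \cite[Section 6]{BSV} they pointed out two obstacles to a theory in space. The first is also discussed in \cite[Section 5.6.2]{Baernstein}.

\begin{problem}\label{pr:contraction}
Let $n\ge3$. Is $\capa(T(E))\le\capa(E)$ when $T$ is a hyperbolic contraction?
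\end{problem}

\begin{problem}\label{pr:polar}
Let $n\ge3$. Does polarization strictly decrease the conformal capacity, apart from the trivial cases?
\end{problem}

Our main result, Theorem~\ref{th:main} in Section~3, answers Problem~\ref{pr:contraction} affirmatively for all continuous contractions. It holds for every $p$-capacity, in both $\R^n$ and $\Hn$. We do not settle the problem for arbitrary contractions. For those, nonlinear capacities in $\R^n$ are known to increase by at most a constant factor \cite[Theorem 5.2.1]{AH}.

The closest relatives of Theorem~\ref{th:main} concern the Kneser--Poulsen conjecture. B.~Csik\'os \cite{Csikos} proved that the volume of a union of balls does not increase under continuous contractions of the centers. G.~Aishwarya and D.~Li \cite{AL1}, \cite{AL2} proved corresponding inequalities for convex functionals of Gaussian convolutions. In these results the integrand is an explicit function of the moving points, whereas a potential function depends on them through a nonlinear equation. We show that, in a nonlocal approximation of this equation, the force on each point is nevertheless a sum of central pair forces, all of the same sign. The proof uses a linear equation in two more dimensions. The idea of changing the dimension by two is borrowed from K.~Bezdek and R.~Connelly \cite{BC} and from dimensional reduction in statistical physics \cite{PS}, \cite{BI}.

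In Section~4 we solve Problem~\ref{pr:polar}. For $p=2$ the equality cases were found by D.~Betsakos and S.~Pouliasis \cite{BP}. In space one meets the difficulty that unique continuation is not known for $n$-harmonic functions. We prove a form of it for potential functions.

Section~5 contains the applications to hedgehogs. They settle items (2), (3) and (4) of the list of open problems in \cite[Section 6]{BSV}. In Section~6 we state what remains open.

\section{Preliminary results on capacities}

Let $E\subset\B$ be compact, and let $\mathcal A(E)$ be the closure of the set of admissible functions in $W^{1,n}_0(\B)$. This set is convex, hence weakly closed. The \emph{potential function} $u_E$ is the unique minimizer of $\int_\B|\nabla u|^n\,dx$ in $\mathcal A(E)$. A \emph{collar} is a set of the form $\{\rho<|x|<1\}$.

\begin{proposition}\label{pr:potential}
The potential function has the following properties.
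\begin{enumerate}
\item $0\le u_E\le1$, and $u_E$ is $n$-harmonic in $\B\setminus E$. If $\chi\in C_c^\infty(\B)$, then $\chi(1-u_E)\in W_0^{1,n}(\B\setminus E)$.
\item $u_E=1$ quasi-everywhere on $\widehat E$ and $u_E<1$ on $\B\setminus\widehat E$. Moreover, $u_{E_1}=u_{E_2}$ if and only if $\widehat E_1$ and $\widehat E_2$ coincide up to a set of zero capacity.
\item In $\B\setminus E$, the function $u_E$ is $C^1$, it is real analytic where $\nabla u_E\ne0$, and $|\nabla u_E|^{n/2}\in W^{1,2}_{\rm loc}$.
\item If $\capa(E)>0$, then $u_E>0$ and $\nabla u_E\ne0$ in some collar.
\end{enumerate}
\end{proposition}

Parts (1) and (2) are standard, see \cite{HKM}. Part (3) holds for all $n$-harmonic functions, see \cite{Lindqvist}. For (4), the strong maximum principle and the comparison principle give $u_E\ge c\log(1/|x|)$ in a collar, with $c>0$. Odd reflection extends $u_E$ as an $n$-harmonic function across $\partial\B$. Thus $u_E$ is $C^1$ up to $\partial\B$, and its gradient does not vanish there.

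\medskip

Next, we approximate the $p$-energy on $X$ by double integrals, following J.~Bourgain, H.~Brezis and P.~Mironescu \cite{BBM}. For $\beta>0$, put
\begin{equation}\label{eq:D}
D(x,y)=\begin{cases}d(x,y)^2/2,&X=\R^n,\\ \cosh d(x,y)-1,&X=\Hn,\end{cases}
\qquad k(x,y)=e^{-\beta D(x,y)},
\end{equation}
and
$$
J_\beta(u)=\frac1{c_\beta}\iint_{X\times X}k(x,y)\,|u(x)-u(y)|^p\,dV\,dV,\qquad
c_\beta=\int_Xk(x,y)\,|\langle e,\exp_x^{-1}y\rangle|^p\,dV(y).
$$
Here $e$ is a unit vector at $x$. The constant $c_\beta$ does not depend on $x$ or $e$.

\begin{proposition}\label{pr:BBM}
Let $\beta\to\infty$ along a sequence.
\begin{enumerate}
\item If $u\in C_c^\infty(X)$, then $J_\beta(u)\to\int_X|\nabla u|^p\,dV$.
\item Let $u_\beta:X\to[0,1]$ be bounded in $L^1(X)$. Suppose that $u_\beta\to1$ in $L^1$ on a neighborhood of a compact set $E$. Then $\capa_p(E)\le\liminf J_\beta(u_\beta)$.
\end{enumerate}
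\end{proposition}

\begin{proof}
We have $c_\beta\ge c\beta^{-(n+p)/2}$ for large $\beta$, and $\int k\,d(x,y)^p\,dV(y)$ is a fixed multiple of $c_\beta$. For fixed $r>0$, the integral of $k\,(1+d(x,y)^p)$ over $\{y:d(x,y)>r\}$ is exponentially small in $\beta$. Hence, by Taylor's formula, for every compact set $L$ and $0<r<1$,
\begin{equation}\label{eq:taylor}
\frac1{c_\beta}\int_L\int_{d(x,y)<r}k(x,y)|v(x)-v(y)|^p\,dV(y)\,dV(x)=\int_L|\nabla v|^p\,dV+O(r)+o(1).
\end{equation}
This holds uniformly for functions $v$ that are bounded in $C^2$ on the $1$-neighborhood of $L$. Part (1) follows, since the pairs with $d(x,y)>r$ contribute $o(1)$.

For (2), let $O$ be the given neighborhood of $E$. Let $\omega$ be a smooth compactly supported probability density on the isometry group of $X$, with respect to a right Haar measure, such that $gE\subset O$ whenever $\omega(g)\ne0$. Fix $o\in X$ and choose isometries $g_x$, smooth in $x$, with $g_xo=x$. Put
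$$
v_\beta(x)=\int u_\beta(gx)\,\omega(g)\,dg=\int u_\beta(go)\,\omega(gg_x^{-1})\,dg .
$$
The first formula gives $\|v_\beta\|_1=\|u_\beta\|_1$ and, by Jensen's inequality, $J_\beta(v_\beta)\le J_\beta(u_\beta)$. The second shows that the $v_\beta$ are locally bounded in $C^2$ and tend to $1$ on $E$.

Pass to a subsequence that realizes the lower limit and along which $v_\beta\to v$ in $C^1_{\rm loc}$. Then $0\le v\le1$, $v\in L^1(X)$ and $v=1$ on $E$. By \eqref{eq:taylor}, $\int|\nabla v|^p\,dV\le\liminf J_\beta(u_\beta)$. Since $v\in L^p$, multiplying $v$ by cutoff functions with uniformly small gradients gives $\capa_p(E)\le\int|\nabla v|^p\,dV$.
\end{proof}

\section{Continuous contractions in Euclidean and hyperbolic space}

Our main result is the following.

\begin{theorem}\label{th:main}
Let $X$ be $\R^n$ or $\Hn$, $n\ge2$, and let $1<p<\infty$. If $T$ is a continuous contraction of a compact set $E\subset X$, then
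$$
\capa_p(T(E))\le\capa_p(E).
$$
In particular, continuous hyperbolic contractions do not increase the conformal capacity of compact sets in $\B$.
\end{theorem}

We first prove the corresponding statement for a penalized nonlocal energy, using four lemmas. Fix the following data:
\begin{itemize}
\item numbers $\beta>0$ and $m>0$;
\item an even convex function $\Phi\in C^2(\R)$ with $\Phi(0)=0$;
\item a smooth non-increasing function $\eta\ge0$ on $[0,\infty)$ with compact support;
\item a function $G\in C^1(\R)$ that equals $0$ on $(-\infty,m]$, is strictly increasing on $[m,2m]$, and equals $1$ on $[2m,\infty)$.
\end{itemize}
For $0\le t\le1$, let $\Gamma(t)=\int_0^tG^{-1}$, where $G^{-1}$ takes values in $[m,2m]$. Then $mt\le\Gamma(t)\le2mt$, and
\begin{equation}\label{eq:subdiff}
t=G(r)\quad\Longrightarrow\quad\Gamma(t')\ge\Gamma(t)+r(t'-t)\quad\text{for all }t'\in[0,1].
\end{equation}
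For a configuration $\ca=(a_1,\dots,a_N)\in X^N$, put $\sigma_\ca(x)=\sum_j\eta(D(x,a_j))$ and
\begin{equation}\label{eq:energy}
\mathcal E_\ca(u)=\frac12\iint_{X\times X}k(x,y)\,\Phi(u(x)-u(y))\,dV\,dV+\int_X\Gamma(u)\,dV+\int_X\sigma_\ca\,(1-u)\,dV .
\end{equation}
Let $F(\ca)$ be the infimum of $\mathcal E_\ca(u)$ over integrable functions $u:X\to[0,1]$. The function $F$ is invariant under isometries. It is continuous, because $|F(\ca)-F(\cb)|\le\|\sigma_\ca-\sigma_\cb\|_1$.

\medskip

We realize $X$ as the boundary of a convex set in $\R^{n+1}$. Let $\kappa=0$ for $X=\R^n$ and $\kappa=1$ for $X=\Hn$. For $x=(x_0,x')$ and $y=(y_0,y')$ in $\R\times\R^n$, define
$$
D(x,y)=x_0+y_0+\kappa x_0y_0-x'\cdot y',\qquad s(x)=D(x,x),\qquad \ell(x)=(1+\kappa x_0,-x'),
$$
$$
\Omega=\{x:\ x_0\ge0,\ s(x)\ge0\}.
$$
If $\kappa=0$, then $\partial\Omega$ is the paraboloid $x_0=|x'|^2/2$, which we identify with $\R^n$ through $x'$. If $\kappa=1$, then $\partial\Omega$ is the hyperboloid model $(1+x_0)^2-|x'|^2=1$ of $\Hn$. In both cases $\partial\Omega=X$, the function $D$ agrees on $X\times X$ with \eqref{eq:D}, and $dV=dx'/(1+\kappa x_0)$. Thus $k$ and $\sigma_\ca$ extend to $\Omega$ by the same formulas.

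In the four lemmas, $\nabla$ and the dot product are the Euclidean ones in $\R^{n+1}$, and integrals over $\Omega$ are taken with respect to Lebesgue measure. We have
$$
\nabla_xD(x,y)=\ell(y),\qquad\nabla s=2\ell .
$$
In particular, $e$ is tangent to $X$ at $a$ if and only if $\ell(a)\cdot e=0$. The divergence theorem takes the form
\begin{equation}\label{eq:div}
\int_\Omega\nabla f\,dx=-\int_Xf\,\ell\,dV .
\end{equation}

The Cauchy--Schwarz inequality gives, for $x,y\in\Omega$,
$$
D(x,y)-\sqrt{s(x)s(y)}\ge x_0+y_0+\kappa x_0y_0-\sqrt{2x_0+\kappa x_0^2}\,\sqrt{2y_0+\kappa y_0^2}\ge0 .
$$
If $\kappa=0$, the middle expression is at least $y_0/2-x_0$. If $\kappa=1$ and $1+x_0=\cosh\rho$, it is at least $e^{-\rho}(1+y_0)-1$. Hence, for $x$ in a compact subset of $\Omega$, there are $c,C>0$ with
\begin{equation}\label{eq:growth}
D(x,y)-\sqrt{s(x)s(y)}\ge c|y|-C,\qquad y\in\Omega .
\end{equation}
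In particular, $\sigma_\ca$ has compact support in $\Omega$.

Let $I(t)=\sum_{j\ge0}(\beta^2t/4)^j/(j!)^2$. We define two non-negative kernels on $\Omega\times\Omega$ by
$$
k_0(x,y)=2\,k(x,y)\,s(x)\,I'\big(s(x)s(y)\big),\qquad k_2(x,y)=k(x,y)\,I\big(s(x)s(y)\big).
$$
The kernel $k_2$ is symmetric, and $k_0(x,y)=0$ for $x\in X$. For a bounded Borel function $f$ on $\Omega$, put
$$
Pf(x)=\int_Xk(x,y)f(y)\,dV(y)+\int_\Omega k_0(x,y)f(y)\,dy,\qquad x\in\Omega .
$$

\begin{lemma}\label{le:P}
The function $Pf$ is $C^1$ on $\Omega$, up to the boundary. If $f$ has compact support, then $Pf(x)\to0$ as $|x|\to\infty$. If $f\in C^1(\Omega)$ is constant outside a compact set, then
\begin{equation}\label{eq:intertwine}
\nabla Pf(x)=\beta\int_\Omega k_2(x,y)\,\nabla f(y)\,dy .
\end{equation}
In particular, $P1$ is a constant, which we denote by $\lambda$.
\end{lemma}

\begin{proof}
For $t\ge0$ we have $I^{(j)}(t)\le(\beta^2/4)^je^{\beta\sqrt t}$. By \eqref{eq:growth} and the symmetry of $D$, the kernels $k,k_0,k_2$ and their derivatives decay exponentially in either variable while the other stays in a compact set. This proves the first two assertions and justifies the calculation below.

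Since $tI''+I'=(\beta^2/4)I$, we have
$$
\nabla_xk_0=-\beta\,\ell(y)\,k_0+\beta^2\,\ell(x)\,k_2,\qquad
\nabla_yk_2=-\beta\,\ell(x)\,k_2+\ell(y)\,k_0 .
$$
Thus $\nabla_xk_0=-\beta\nabla_yk_2$, and
$$
\nabla Pf(x)=-\beta\int_Xk(x,y)f(y)\,\ell(y)\,dV(y)-\beta\int_\Omega f(y)\,\nabla_yk_2(x,y)\,dy .
$$
Apply \eqref{eq:div} to $k_2(x,\cdot)f$. Since $k_2(x,y)=k(x,y)$ for $y\in X$, the two boundary terms cancel, and \eqref{eq:intertwine} follows.
\end{proof}

\begin{rem}
For $\kappa=0$, the operator $P$ combines Gaussian convolution in $x'$ with the transition kernel of the squared Bessel process of dimension $0$ in the variable $s$. The kernel $k_2$ corresponds to dimension $2$, that is, to Gaussian convolution in $\R^{n+2}$. Formula \eqref{eq:intertwine} is a version of the familiar fact that differentiation in $s$ raises the Bessel dimension by two.
\end{rem}

Now we extend a minimizer of \eqref{eq:energy} from $X$ to $\Omega$. For a Borel function $U:\Omega\to[0,1]$ and $t\in\R$, put
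$$
R_U(x,t)=\sigma_\ca(x)+P\big[\Phi'(U-t)\big](x).
$$

\begin{lemma}\label{le:U}
There is a compactly supported function $U\in C^1(\Omega)$, with $0\le U\le1$ and $\partial U/\partial x_0\le0$, such that
\begin{equation}\label{eq:fixed}
U(x)=G\big(R_U(x,U(x))\big),\qquad x\in\Omega .
\end{equation}
Moreover, $R_U(x,U(x))<m$ for all large $|x|$, and the restriction of $U$ to $X$ minimizes $\mathcal E_\ca$.
\end{lemma}

\begin{proof}
(a) For any Borel function $U:\Omega\to[0,1]$, the function $R_U$ is $C^1$ in $(x,t)$, non-increasing in $t$, and non-decreasing in $U$. Therefore the equation $t=G(R_U(x,t))$ has a unique solution $t=SU(x)\in[0,1]$. The operator $S$ preserves order. By the implicit function theorem, $SU\in C^1(\Omega)$.

Suppose that $U\in C^1(\Omega)$ has compact support. Then $R_U(x,0)\to0$ as $|x|\to\infty$, so $SU$ also has compact support. Differentiating the equation and using \eqref{eq:intertwine}, we get
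\begin{equation}\label{eq:gradient}
\nabla SU(x)=\gamma(x)\Big(\nabla\sigma_\ca(x)+\beta\int_\Omega k_2(x,y)\,\Phi''\big(U(y)-SU(x)\big)\,\nabla U(y)\,dy\Big),
\end{equation}
where
$$
\gamma(x)=\frac{G'(R_U)}{1-G'(R_U)\,\partial_tR_U}\bigg|_{t=SU(x)}\ge0 .
$$
Since $\partial\sigma_\ca/\partial x_0\le0$, the inequality $\partial U/\partial x_0\le0$ implies the same inequality for $SU$.

The iterates $S^j0$ increase to a function $U$ that is non-increasing in $x_0$. By dominated convergence, $U$ satisfies \eqref{eq:fixed}. Hence $U=SU\in C^1(\Omega)$.

(b) Let $L=\limsup_{|x|\to\infty}U(x)$, and choose $|x^j|\to\infty$ with $U(x^j)\to L$. For every $\varepsilon>0$, we have $U<L+\varepsilon$ outside a compact set. Lemma~\ref{le:P} then gives
$$
\limsup_{j\to\infty}R_U(x^j,U(x^j))\le\lambda\,\Phi'(\varepsilon).
$$
The right-hand side is less than $m$ for small $\varepsilon$. So $U(x^j)=0$ for large $j$, and $L=0$. Consequently $R_U(x,U(x))\le R_U(x,0)\to0$ as $|x|\to\infty$. By \eqref{eq:fixed}, $U$ has compact support.

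(c) Let $u=U|_X$. Since $k_0(x,\cdot)=0$ for $x\in X$, equation \eqref{eq:fixed} on $X$ reads
$$
u=G(\sigma_\ca+A),\qquad A(x)=\int_Xk(x,y)\,\Phi'(u(y)-u(x))\,dV(y).
$$
Replace $u$ in \eqref{eq:energy} by a competitor $v$. By the convexity of $\Phi$, the first term changes by at least $-\int A(v-u)\,dV$. By \eqref{eq:subdiff}, the second changes by at least $\int(\sigma_\ca+A)(v-u)\,dV$. The third changes by $-\int\sigma_\ca(v-u)\,dV$. These quantities add up to zero, so $u$ is a minimizer.
\end{proof}

The next lemma is the decomposition into pair forces mentioned in the Introduction.

\begin{lemma}\label{le:forces}
For every $\ca\in X^N$ there are numbers $H_{ij}\ge0$ and $C>0$ such that, for all $\cb\in X^N$ near $\ca$,
\begin{equation}\label{eq:forces}
F(\cb)\le F(\ca)+\sum_{i<j}H_{ij}\big(D(b_i,b_j)-D(a_i,a_j)\big)+C|\cb-\ca|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the function of Lemma~\ref{le:U} and let $u=U|_X$. Put
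$$
W=-\nabla U,\qquad\theta_j(x)=-\eta'(D(x,a_j))\ge0,
$$
$$
Qf(x)=\beta\int_\Omega k_2(x,y)\,\Phi''\big(U(y)-U(x)\big)f(y)\,dy .
$$
The kernel of $Q$ is non-negative. It is symmetric because $\Phi''$ is even. Since $U=SU$, formula \eqref{eq:gradient} becomes
\begin{equation}\label{eq:W}
W=\gamma\Big(\sum_j\theta_j\,\ell(a_j)+QW\Big).
\end{equation}
Here $\gamma\ge0$ is continuous and has compact support, by Lemma~\ref{le:U}.

The $x_0$-component $W_0$ of $W$ is non-negative, and the $x_0$-component of each $\ell(a_j)$ is at least $1$. Iterating this component of \eqref{eq:W}, we see that all partial sums of the non-negative series
$$
h_j=\sum_{\nu\ge0}(\gamma Q)^\nu(\gamma\theta_j)
$$
are at most $W_0$. So $h_j\ge0$ is bounded, has compact support, and satisfies $h_j=\gamma(\theta_j+Qh_j)$.

Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Omega)$. Suppose that $f$ and $g$ are bounded, have compact support, and satisfy $f=\gamma(g+Qf)$. Then
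$$
\langle\theta_i+Qh_i,f\rangle=\langle\gamma(\theta_i+Qh_i),g+Qf\rangle=\langle h_i,g+Qf\rangle .
$$
By the symmetry of $Q$, this reduces to $\langle\theta_i,f\rangle=\langle h_i,g\rangle$. Put $H_{ij}=\langle h_i,\theta_j\rangle\ge0$. Taking $f=h_j$ gives $H_{ij}=H_{ji}$. Taking for $f$ the components of $W$ gives
\begin{equation}\label{eq:thetaW}
\int_\Omega\theta_iW\,dx=\sum_jH_{ij}\,\ell(a_j).
\end{equation}

Now consider $\mathcal E_\cb(u)$ as a function of $\cb\in X^N$. Since $\int_X\sigma_\cb\,dV$ does not depend on $\cb$, it equals a constant minus $\int_X\sigma_\cb u\,dV$. In particular, it is smooth. Let $e$ be tangent to $X$ at $a_i$. Then $\ell(a_i)\cdot e=0$, so $e\cdot\nabla\theta_i=0$ throughout $\Omega$. Apply \eqref{eq:div} to $\theta_iU$ and use \eqref{eq:thetaW}. We find that the derivative of $\mathcal E_\cb(u)$ with respect to $b_i$, at $\cb=\ca$ and in the direction $e$, is
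$$
\int_Xu\,\theta_i\;\ell\cdot e\,dV=\int_\Omega\theta_i\,W\cdot e\,dx=\sum_{j\ne i}H_{ij}\,\ell(a_j)\cdot e .
$$
Thus the smooth functions $\mathcal E_\cb(u)$ and $\sum_{i<j}H_{ij}D(b_i,b_j)$ have the same differential on $X^N$ at $\ca$. Since $F(\cb)\le\mathcal E_\cb(u)$, with equality at $\cb=\ca$, we obtain \eqref{eq:forces}.
\end{proof}

\begin{lemma}\label{le:monotone}
Let $\ca(t)$, $0\le t\le1$, be a continuous path in $X^N$ along which all distances $d(a_i(t),a_j(t))$ are non-increasing. Then $F(\ca(1))\le F(\ca(0))$.
\end{lemma}

\begin{proof}
For a smooth path this is immediate from Lemma~\ref{le:forces}. In general, let $\dim\ca$ be the dimension of the smallest totally geodesic subspace containing $a_1,\dots,a_N$. We claim that if $\cb$ is near $\ca$ and $\dim\cb=\dim\ca$, then some isometry $g$ satisfies
\begin{equation}\label{eq:align}
|g\cb-\ca|\le C(\ca)\sum_{i<j}|D(b_i,b_j)-D(a_i,a_j)| .
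\end{equation}
Indeed, let $q=\dim\ca$, and relabel so that $a_1,\dots,a_{q+1}$ span the subspace of $\ca$. Then $b_1,\dots,b_{q+1}$ span the subspace of $\cb$. If $X=\R^n$, apply the Gram--Schmidt process to the vectors $b_j-b_1$, $2\le j\le q+1$. If $X=\Hn$, apply it in Minkowski space to the vectors $(1+x_0,x')$ with $x=b_1,\dots,b_{q+1}$. The coordinates of all the points $b_j$ in the resulting frame at $b_1$ are smooth functions of the numbers $D(b_i,b_j)$. An isometry taking this frame to the corresponding frame for $\ca$ satisfies \eqref{eq:align}.

For each $q$, the set $\{t:\dim\ca(t)=q\}$ has at most countably many points that are isolated from the right. Call all these points exceptional. Let $M(t)=\sum_{i<j}D(a_i(t),a_j(t))$. If $t$ is not exceptional, then by \eqref{eq:forces} and \eqref{eq:align} there are $t_\nu\downarrow t$, $t_\nu>t$, with
$$
F(\ca(t_\nu))-F(\ca(t))\le C_t\big(M(t)-M(t_\nu)\big)^2 .
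$$
Fix $\varepsilon>0$ and consider the continuous function $f(t)=F(\ca(t))+\varepsilon(M(t)-t)$. Then $f(t_\nu)<f(t)$ for large $\nu$.

Suppose that $f(1)>f(0)$. Choose $c\in(f(0),f(1))$ that is not the value of $f$ at an exceptional point, and let $t$ be the last point with $f(t)=c$. Then $f>c$ on $(t,1]$, which is a contradiction. Hence $f(1)\le f(0)$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $u\in C_c^\infty(X)$ satisfy $0\le u\le1$ and $u=1$ on the $r$-neighborhood of $E$, for some $r>0$. The infimum of $\int|\nabla u|^p\,dV$ over all such $u$ and $r$ is $\capa_p(E)$.

Choose $a_1,\dots,a_N\in E$ such that the open balls $B(a_j,r)$ cover $E$, and let $b_j=Ta_j$. Then $O=\bigcup_jB(b_j,r)$ contains $T(E)$. Let $\eta_0\ge0$ be smooth and non-increasing, with $\eta_0(D(x,y))>0$ exactly when $d(x,y)<r$.

Fix $m>0$. For each $\beta\in\mathbb N$, take
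$$
\eta=\beta\eta_0,\qquad\Phi(t)=\frac2{c_\beta}\Big((t^2+\delta^2)^{p/2}-\delta^p\Big).
$$
Since $p>1$, the derivative of $(t^2+\delta^2)^{p/2}$ converges to that of $|t|^p$ uniformly on $[-1,1]$ as $\delta\to0$. Also, $\iint k\,|v(x)-v(y)|\,dV\,dV\le2\lambda\|v\|_1$. So we can choose $\delta=\delta(\beta)>0$ such that, for every integrable $v:X\to[0,1]$, the first term of $\mathcal E_\ca(v)$ differs from $J_\beta(v)$ by at most $\frac m2\|v\|_1$.

Let $u_\beta$ minimize $\mathcal E_\cb$. Note that $\sigma_\ca(1-u)=0$. By Lemma~\ref{le:monotone},
$$
J_\beta(u_\beta)+\frac m2\|u_\beta\|_1+\beta\sum_j\int_X\eta_0(D(x,b_j))(1-u_\beta)\,dV\le F(\cb)\le F(\ca)\le J_\beta(u)+3m\|u\|_1 .
$$
The right-hand side is bounded as $\beta\to\infty$, by Proposition~\ref{pr:BBM}(1). Therefore the functions $u_\beta$ are bounded in $L^1(X)$ and tend to $1$ in $L^1_{\rm loc}(O)$. Proposition~\ref{pr:BBM}(2) gives
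$$
\capa_p(T(E))\le\int_X|\nabla u|^p\,dV+3m\|u\|_1 .
$$
It remains to let $m\to0$ and to take the infimum over $u$.
\end{proof}

\begin{corollary}
Let $1<p<\infty$.
\begin{enumerate}
\item The nearest point projection onto a closed convex subset of $X$ does not increase the $p$-capacity of compact sets.
\item Let $T$ be an arbitrary contraction of a compact set $E\subset\R^n$. If the dimensions of the affine hulls of $E$ and $T(E)$ have sum at most $n$, then $\capa_p(T(E))\le\capa_p(E)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Example~\ref{ex:proj}. In (2), we may assume that $E$ and $T(E)$ lie in orthogonal linear subspaces. Then $T$ is a continuous contraction, by the well-known motion $T_tx=\cos(\pi t/2)\,x+\sin(\pi t/2)\,Tx$; compare \cite{BC}.
\end{proof}

\section{Equality in the polarization inequality}

Let $\Pi$ be a hyperbolic hyperplane in $\B$, bounding the open halfspaces $H_+$ and $H_-$. Let $\Refl$ be the reflection in $\Pi$. The polarization of a compact set $E\subset\B$ is
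$$
\Pol(E)=\big((E\cup\Refl(E))\setminus H_-\big)\cup\big(E\cap\Refl(E)\cap H_-\big).
$$
The inequality $\capa(\Pol(E))\le\capa(E)$ is well known, see \cite{Baernstein}. The capacity does not depend on what lies inside a cavity of $E$, so the equality cases have to be stated for the filled sets $\widehat E$.

\begin{theorem}\label{th:polar}
Let $n\ge2$ and let $E\subset\B$ be compact. Then $\capa(\Pol(E))=\capa(E)$ if and only if $\widehat{\Pol(E)}$ coincides with $\widehat E$ or with $\Refl(\widehat E)$ up to a set of zero capacity.
\end{theorem}

The proof rests on a continuation property of potential functions. We cut off the critical set in the manner of L.~Damascelli and B.~Sciunzi \cite{DS}. For a different equality problem for $p$-capacity, also solved without unique continuation, see \cite{Akman}.

\begin{lemma}\label{le:unique}
Let $E_1,E_2\subset\B$ be compact sets of positive capacity. If $u_{E_1}=u_{E_2}$ in a collar, then $u_{E_1}=u_{E_2}$ in $\B$.
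\end{lemma}

\begin{proof}
Write $u_i=u_{E_i}$ and $Z=E_1\cup E_2$. Choose a collar $A\subset\B\setminus Z$ in which $u_1=u_2$ and $\nabla u_1\ne0$. Let $O$ be the component of $\{x\in\B\setminus Z:\nabla u_1(x)\ne0\}$ that contains $A$.

We first show that $u_1=u_2$ in $O$. Suppose that $x\in O$ lies in the closure of the interior of $\{u_1=u_2\}$. Then $\nabla u_2(x)=\nabla u_1(x)\ne0$. Both functions are therefore analytic near $x$, and so they coincide near $x$. Since $O$ is connected, the assertion follows.

Next, we show that the field $Y=\mathbf 1_O|\nabla u_1|^{n-2}\nabla u_1$ is divergence free in $\B\setminus Z$. Let $\psi\in C_c^\infty(\B\setminus Z)$, and put
$$
g=|\nabla u_1|^{n/2},\qquad\chi_\varepsilon=\min\{1,(g/\varepsilon-1)_+\}.
$$
The continuous function $g$ vanishes on $\partial O\cap(\B\setminus Z)$. Hence $\mathbf 1_O\chi_\varepsilon\psi$ is a Lipschitz function with compact support in $O$. Using it as a test function for $u_1$, we get
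$$
\Big|\int\chi_\varepsilon\,Y\cdot\nabla\psi\,dx\Big|=\Big|\int\psi\,Y\cdot\nabla\chi_\varepsilon\,dx\Big|\le C\varepsilon^{1-2/n}\int_{\operatorname{supp}\psi\,\cap\,\{\varepsilon<g<2\varepsilon\}}|\nabla g|\,dx .
$$
By Proposition~\ref{pr:potential}(3), the right-hand side tends to $0$ with $\varepsilon$. Thus $\int Y\cdot\nabla\psi\,dx=0$. Since $Y\in L^{n/(n-1)}(\B)$, this holds for all $\psi\in W^{1,n}_0(\B\setminus Z)$.

Let $\chi\in C_c^\infty(\B)$ be non-negative and equal to $1$ on a neighborhood of $\B\setminus A$. The functions $\psi_i=\chi(1-u_i)$ are non-negative and belong to $W_0^{1,n}(\B\setminus E_i)$. Hence $\min\{\psi_1,\psi_2\}\in W_0^{1,n}(\B\setminus Z)$, and we may use it as $\psi$. Since $u_1=u_2$ in $O$, we obtain
$$
\int_O|\nabla u_i|^{n-2}\nabla u_i\cdot\nabla\psi_i\,dx=0,\qquad i=1,2.
$$
The same integral over $\B$ vanishes too, because $u_i$ is $n$-harmonic in $\B\setminus E_i$. On $\B\setminus O$ we have $\nabla\psi_i=-\nabla u_i$. Subtracting, we get $\int_{\B\setminus O}|\nabla u_i|^n\,dx=0$. Hence $\nabla u_1=\nabla u_2$ almost everywhere in $\B$, and $u_1=u_2$.
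\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:polar}]
The condition is sufficient by Proposition~\ref{pr:potential}(2). Conversely, suppose that the capacities are equal. If they vanish, then both potential functions vanish and Proposition~\ref{pr:potential}(2) applies. So we assume that they are positive. After a M\"obius transformation, $\Pi$ passes through the origin.

Let $u=u_E$ and $\bar u=u\circ\Refl$. Define $u^\Pol=\max\{u,\bar u\}$ on $H_+$ and $u^\Pol=\min\{u,\bar u\}$ on $H_-$. This operation preserves the energy, and it takes functions admissible for $E$ to functions admissible for $\Pol(E)$. Hence $u^\Pol\in\mathcal A(\Pol(E))$. By the equality of capacities and the uniqueness of the minimizer, $u^\Pol=u_{\Pol(E)}$.

By Proposition~\ref{pr:potential}, the three functions $u$, $\bar u$ and $u^\Pol$ are analytic in a common collar. They satisfy
$$
(u^\Pol-u)(u^\Pol-\bar u)=0 .
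$$
A collar is connected, so one of the two factors vanishes identically in it. Lemma~\ref{le:unique} shows that $u_{\Pol(E)}=u_E$ or $u_{\Pol(E)}=u_{\Refl(E)}$ in all of $\B$. Proposition~\ref{pr:potential}(2) completes the proof.
\end{proof}

Let $E^\circ$ be the spherical (cap) symmetrization of $E$ with respect to a ray issuing from the origin. It is known that $\capa(E^\circ)\le\capa(E)$, see \cite{Sarvas}.

\begin{corollary}
If $\capa(E^\circ)=\capa(E)$, then $u_E$ is cap symmetric with respect to some ray issuing from the origin.
\end{corollary}

\begin{proof}
Let $u=u_E$ and $e=\int_\B x\,u(x)\,dx$. Consider a halfspace $H_+=\{x\cdot\nu>0\}$ with $e\cdot\nu\ge0$. Since $\Pol(E)^\circ=E^\circ$, we have $\capa(\Pol(E))=\capa(E)$. By the proof above, $u^\Pol=u$ or $u^\Pol=\bar u$. If $u^\Pol=\bar u\ne u$, then $e\cdot\nu=\int_{H_+}(x\cdot\nu)(u-\bar u)\,dx<0$, which is false. So $u^\Pol=u$ for all these halfspaces. This property characterizes the functions that are cap symmetric with respect to the ray through $e$, or to every ray if $e=0$; see \cite{BrS}.
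\end{proof}

\section{Hedgehogs in the unit ball of $\R^n$}

We write $(\rho,\xi)$ for the point of $\B$ at hyperbolic distance $\rho$ from the origin in the direction $\xi\in\partial\B$. The law of cosines reads
\begin{equation}\label{eq:cos}
\cosh d\big((\rho,\xi),(\rho',\xi')\big)=\cosh(\rho-\rho')+(1-\xi\cdot\xi')\sinh\rho\,\sinh\rho' .
\end{equation}
It shows at once, by Theorem~\ref{th:main}, that the capacity of a hedgehog does not increase when its spikes turn continuously about the origin and no angle between them grows. For radial motions we have the following result. Its second part solves item (2) of the list in \cite[Section 6]{BSV}.

\begin{theorem}\label{th:radial}
Let $g:[0,\infty)\to[0,\infty)$ be non-decreasing and $1$-Lipschitz, with $g(0)=0$. Then the map $(\rho,\xi)\mapsto(g(\rho),\xi)$ does not increase the conformal capacity of compact sets in $\B$.

In particular, let $A\subset\partial\B$ be compact and let $L:A\to[0,\infty)$ be upper semicontinuous. Then the capacity of
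$$
E(r)=\{(\rho,\xi):\ \xi\in A,\ r\le\rho\le r+L(\xi)\}
$$
is a non-decreasing function of $r\ge0$.
\end{theorem}

\begin{proof}
Let $g_t(\rho)=(1-t)\rho+tg(\rho)$. Both $g_t(\rho)$ and $|g_t(\rho)-g_t(\rho')|$ are non-increasing in $t$. By \eqref{eq:cos}, the map is a continuous contraction, so Theorem~\ref{th:main} applies. For $r_1<r_2$, the function $g(\rho)=(\rho-r_2+r_1)_+$ gives a map of $E(r_2)$ onto $E(r_1)$.
\end{proof}

Our two main theorems together give strict monotonicity. The case of equal, evenly distributed spikes in the next theorem is item (3) of the list.

\begin{theorem}
Let $n\ge3$. Suppose that $A$ consists of $N\ge2$ distinct directions $\xi_1,\dots,\xi_N$ in a hyperplane $\Pi_0$ through the origin, and that $L(\xi_j)>0$. Then $\capa(E(r))$ is strictly increasing for $r\ge0$, and
$$
\lim_{r\to\infty}\capa(E(r))=\sum_{j=1}^N\capa(I_j),
$$
where $I_j$ is a hyperbolic interval of length $L(\xi_j)$.
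\end{theorem}

\begin{proof}
By Theorem~\ref{th:radial}, it is enough to compare $E(r_1)$ and $E(r_2)$ for $0<r_1<r_2$. Let $S_1,\dots,S_N$ be the spikes of $E(r_1)$. Let $\tau_s$ be the hyperbolic translation by distance $s$ along the diameter orthogonal to $\Pi_0$.

We move $E(r_2)$ as follows. At time $t\in[0,1]$, we shift all spikes inward by $t(r_2-r_1)$ and then apply $\tau_{\varepsilon t}$ to the first spike. Distances within each spike are preserved. If $\varepsilon=0$, then by \eqref{eq:cos} the $t$-derivative of $\cosh d$, for points on different spikes, is
$$
-(r_2-r_1)(1-\xi_i\cdot\xi_j)\sinh(\rho+\rho')\le-c<0 .
$$
By compactness, this derivative remains negative for small $\varepsilon>0$. So, by Theorem~\ref{th:main}, the set $E'=\tau_\varepsilon(S_1)\cup S_2\cup\dots\cup S_N$ satisfies $\capa(E')\le\capa(E(r_2))$.

On $\Pi_0$, the map $\tau_\varepsilon$ agrees with the reflection in $\Pi=\tau_{\varepsilon/2}(\Pi_0)$. Let $H_+$ be the side of $\Pi$ that contains $\Pi_0$. Then $\Pol(E')=E(r_1)$. This set contains $S_1$, which is disjoint from $E'$. It also contains $S_2$, which is disjoint from $\Refl(E')$. Intervals have positive conformal capacity, and none of these sets has cavities. Theorem~\ref{th:polar} gives $\capa(E(r_1))<\capa(E')$, which proves the strict monotonicity.

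The limit is at most $\sum_j\capa(I_j)$, by subadditivity. For the reverse inequality, let $g_{j,r}$ be an isometry that maps $I_j$ onto the $j$th spike of $E(r)$. The functions $u_{E(r)}\circ g_{j,r}$ are bounded in $W_0^{1,n}(\B)$. Along a sequence $r\to\infty$, they converge weakly to functions $v_j\in\mathcal A(I_j)$. For any compact $K\subset\B$, the sets $g_{j,r}(K)$ are pairwise disjoint when $r$ is large. Hence the limit is at least $\sum_j\int_K|\nabla v_j|^n\,dx$. We finish by letting $K$ exhaust $\B$.
\end{proof}

The last theorem solves item (4). Its planar version in \cite{BSV} relies on a theorem of A.~Baernstein and A.~Solynin \cite{BaS}. We put $\xi(\alpha)=(\cos\alpha,\sin\alpha,0,\dots,0)$.

\begin{theorem}
Let $E_0$ be the closed ball of hyperbolic radius $r\ge0$ about the origin. Let $K\subset[r,\infty)$ be a compact set of length $L>0$. Let $N\ge q\ge2$, and let $0=\alpha_1<\dots<\alpha_N<\alpha_{N+1}=2\pi$ satisfy $\alpha_{j+1}-\alpha_j\le2\pi/q$. Put
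$$
E=E_0\cup\{(\rho,\xi(\alpha_j)):\ \rho\in K,\ 1\le j\le N\}.
$$
Let $E^*$ be the corresponding set with the $q$ angles $2\pi j/q$, $0\le j<q$. Let $E^{**}$ be obtained from $E^*$ by replacing $K$ with $[r,r+L]$. Then
$$
\capa(E)\ge\capa(E^*)\ge\capa(E^{**}).
$$
Equality holds in the first inequality if and only if $N=q$.
\end{theorem}

\begin{proof}
The second inequality follows from Theorem~\ref{th:radial}, with $g(\rho)$ equal to the length of $[0,\rho]\cap([0,r]\cup K)$.

For the first, let $\alpha$ be the polar angle in the $(x_1,x_2)$-plane. The half-hyperplanes $\alpha=\alpha_j$ and their bisectors divide $\B$ into $2N$ wedges. Let $\Delta$ be one of them. It has opening $\omega\le\pi/q$, and one of its faces carries a spike.

Define $\Psi:\B\to\overline\Delta$ by changing the angle only. First fold $\B$ by reflections onto the wedge $0\le\alpha\le\pi/q$. Then map this wedge onto $\Delta$, affinely in $\alpha$, so that $\alpha=0$ goes to the face with the spike. The map $\Psi$ is Lipschitz, preserves $|x|$, and sends $E^*$ into $E$. Composition with $\Psi$ multiplies the angular derivative by $\pm q\omega/\pi$ and leaves the other derivatives in cylindrical coordinates unchanged. Therefore $v=u_E\circ\Psi\in\mathcal A(E^*)$, and
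\begin{equation}\label{eq:wedge}
\capa(E^*)\le\int_\B|\nabla v|^n\,dx\le\frac{2\pi}{\omega}\int_\Delta|\nabla u_E|^n\,dx .
\end{equation}
Multiplying by $\omega/2\pi$ and summing over the wedges, we get $\capa(E^*)\le\capa(E)$.

If $N=q$, then $E=E^*$. If $N>q$, then $\omega<\pi/q$ for some wedge. Equality throughout \eqref{eq:wedge} for this wedge would force $v=u_{E^*}$ and $\partial v/\partial\alpha=0$. By Proposition~\ref{pr:potential}(2), the set $E^*$ would then coincide with each of its rotations in $\alpha$ up to a set of zero capacity. This is false, since $K$ has positive length.
\end{proof}

\section{Remaining problems in space}

Theorem~\ref{th:main} and the polarization inequality cover all compositions of continuous contractions and folds along hyperplanes. We close with the questions that our methods leave open.

\begin{enumerate}
\item Problem~\ref{pr:contraction} remains open for arbitrary contractions. Some contractions of finite sets in $\R^n$ cannot be realized by a continuous motion in any dimension below $2n$, see \cite{BeC}. The same obstacle appears in the Kneser--Poulsen conjecture; see \cite{ABPR} for recent work on it.
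\item Item (1) of the list in \cite[Section 6]{BSV} concerns symmetric stars with spikes of two alternating lengths. It asks whether, for a given total hyperbolic length, equal spikes give the least capacity. Making the lengths equal is not a contraction, so Theorem~\ref{th:main} does not apply.
\item Lemma~\ref{le:unique} uses a connected collar without critical points along one plate of the condenser. Thus Theorem~\ref{th:polar} does not describe the equality cases for condensers with two arbitrary plates.
\end{enumerate}

\end{document}
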